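\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\DSR}{\mathrm{DSR}}
\newcommand{\MDSR}{\mathrm{MDSR}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp Rates in Multi-Dimensional Forecasting for Swap Regret}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
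A forecaster predicts a $d$-dimensional outcome for $T$ rounds, and agents with unknown utilities best respond to the predictions. We give one forecaster under which every agent with $k$ actions has swap regret $O(\sqrt{dkT\ln T})$, for all $k$ at once. The best previous bound for general $d$ was $O(dL\sqrt{kT\ln T})$, where $L$ is a Lipschitz constant, and it required $k$ to be known. We prove a lower bound of $\Omega(\sqrt{dkT})$ for all $d,k\ge2$ and $T\ge(dk)^9$, so the new rate is optimal in all three parameters up to the logarithm. For fixed $d$ we also give a forecaster with swap regret $T^{(d+1)/(d+3)+o(1)}$ for every agent, however many actions she has. In two dimensions our bounds meet for every $k$: the minimax rate is $\min\{\sqrt{kT},T^{3/5}\}$, up to a factor $T^{o(1)}$. The main technical tool is a maximal inequality for martingales of convex functions.
\end{abstract}

\section{Introduction}

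A public forecast has many readers. A farmer, an airline and a power company act on the same weather report, and its author knows the payoffs of none of them. One promise the author can try to make is low \emph{swap regret}: a reader who takes the forecasts at face value will not wish, in hindsight, that she had replaced each of her actions by some other one.

An agent with $k$ actions who learns on her own can achieve swap regret $\tilde O(\sqrt{kT})$ \cite{BM}. For one-dimensional outcomes a public forecaster can do better, giving $\tilde O(\sqrt T)$ to all agents regardless of $k$ \cite{HW}. Rivkin, Deo-Campo Vuong, Kleinberg, Onyeze, Sinanaj and Tardos \cite{RDKOST} recently obtained $\tilde O(\sqrt T)$ rates in every dimension, at the price of polynomial factors in $k$ and $d$. They gave conditional evidence that some dependence on $k$ is needed, and asked whether $\sqrt k$ can be lowered to a smaller power. We show that it cannot, find the right dependence on $d$, and study what happens when $k$ is very large.

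\subsection{Model}

We use the model of Roth and Shi \cite{RS}. Let $\cC\subset\R^d$ be a convex body. In round $t=1,\dots,T$ the forecaster picks $\hat y_t\in\cC$ and the adversary simultaneously picks $y_t\in\cC$. Both may randomize and may use the past transcript. An agent is a utility $u:[k]\times\cC\to[0,1]$ that is affine in its second argument. She plays $a_t=\BR(u,\hat y_t)$, the first action that maximizes $u(\cdot,\hat y_t)$.

\begin{definition}[Downstream Swap Regret]
For a given transcript,
\[
\DSR(u)=\max_{\phi:[k]\to[k]}\sum_{t=1}^T\bigl[u(\phi(a_t),y_t)-u(a_t,y_t)\bigr],
\]
and $\MDSR(k)$ is the supremum of $\DSR(u)$ over agents with $k$ actions.
\end{definition}

Duplicating an action shows that $\MDSR(k)$ is nondecreasing in $k$. The \emph{minimax rate} is the least value of $\E\,\MDSR(k)$ that a forecaster can guarantee against all adversaries.

\subsection{Our Results}

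The two main theorems of \cite{RDKOST} bound $\MDSR(k)$ by $O_d(k^{\lceil d/2\rceil/2}\sqrt{T\ln T})$ for all $k$ at once, and by $O(dL\sqrt{kT\ln T})$ for a $k$ given in advance. Here $L$ is the $\ell_\infty$-Lipschitz constant of the utilities, which they bound by $d^{3/2}$. Our first result removes $L$, a factor $\sqrt d$, and the need to know $k$.

\begin{theorem}[Informal version of Theorem~\ref{thm:high}]
One forecaster guarantees, with high probability, $\MDSR(k)=O(\sqrt{dkT\ln T})$ for all $k$ at once.
\end{theorem}

This rate is optimal.

\begin{theorem}[Informal version of Theorem~\ref{thm:lower}]
Let $d,k\ge2$. On every convex body the minimax rate is $\Omega(\min\{\sqrt{kT},T^{3/5}\})$. On the simplex it is $\Omega(\sqrt{dkT})$ once $T\ge(dk)^9$.
\end{theorem}

So the action-independent $\tilde O(\sqrt T)$ guarantee of \cite{HW} fails in every dimension above one. Also, the polynomial-time planar algorithm of \cite{RDKOST} is optimal up to $\sqrt{\ln T}$ for $k\le T^{1/5}$. For larger $k$, the next result improves on the rate $\sqrt{kT}$ in the plane.

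\begin{theorem}[Informal version of Theorem~\ref{thm:low}]
For fixed $d$, one forecaster guarantees, with high probability, $\MDSR(k)\le T^{(d+1)/(d+3)+o(1)}$ for all $k$ at once.
\end{theorem}

The best earlier action-independent bound we know of for $d\ge2$ is $T^{(d+1)/(d+2)}$, which comes from calibration \cite{FV}. In the plane the exponent drops from $3/4$ to $3/5$, and the three theorems together settle that case.

\begin{corollary}
For $d=2$ and every $k\ge2$, the minimax rate is $\min\{\sqrt{kT},T^{3/5}\}\cdot T^{o(1)}$.
\end{corollary}

Our results concern regret only: neither forecaster runs in polynomial time. For $d\ge3$ and $k\gg T^{1/5}$ our upper and lower bounds do not match.

\subsection{Background}

Write $B$ for the Euclidean unit ball and $|\cdot|$ for volume. John's theorem says that a convex body lies between an ellipsoid and its concentric dilate by $d$, or by $\sqrt d$ if the body is symmetric. The model is affinely invariant, so in the upper bounds we assume $B\subseteq\cC\subseteq dB$. Each $u(a,\cdot)$ then extends to an affine function on $\R^d$ with gradient of norm at most $1/2$.

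Let $\cG_d$ be the set of convex $1$-Lipschitz functions on $\R^d$. An agent's value function $G=\max_a u(a,\cdot)$ belongs to $\cG_d$.

\begin{definition}[Second Difference]
$\Delta_wG(x)=G(x+w)+G(x-w)-2G(x)$.
\end{definition}

This is linear in $G$. For $G\in\cG_d$ it is an even convex function of $w$ with values in $[0,2\|w\|]$. It controls swap regret as follows.

\begin{lemma}\label{lem:bins}
Suppose each round has a label $v\in\R^d$ that determines its forecast $\hat y(v)$. Let $n_v$ and $\bar y_v$ be the number of rounds with label $v$ and their mean outcome. An agent with value function $G$ has
\[
\DSR(u)\le\sum_v n_v\bigl[\Delta_{\bar y_v-v}G(v)+2\|v-\hat y(v)\|\bigr].
\]
\end{lemma}
\begin{proof}
Let $f=G-u(\BR(u,\hat y(v)),\cdot)$. Any swap gains at most $n_vf(\bar y_v)$ on the rounds labeled $v$. Since $f\ge0$, we have $f(\bar y_v)\le\Delta_{\bar y_v-v}G(v)+2f(v)$. Finally, $f$ is $1$-Lipschitz and vanishes at $\hat y(v)$.
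\end{proof}

\subsection{Our Approach}

\paragraph{Low Dimensions -- Rounding for All Convex Functions.}
By the minimax theorem we may assume that the forecaster knows the conditional mean of each outcome. The task is to round these means, online, to a small set of labels. Coarse rounding creates bias, while each additional label carries its own sampling noise. For a single $G$, the right rounding cell at $x$ is the set of $w$ for which $\Delta_wG(x)$ is small. A second use of minimax makes $G$ random, and we round with the cells of its posterior mean. These cells change shape over time, which could force us to create many labels. A maximal inequality shows that the changes cost only a factor $T^{o(1)}$.

\paragraph{High Dimensions -- Counting Types.}
The argument of \cite{RDKOST} counts best-response partitions of a grid with $T^d$ points, and the size of the grid costs a factor $\sqrt d$. We discretize the agents instead. A small random perturbation of the forecast makes agents of the same type act alike in almost every round.

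\paragraph{Lower Bounds -- A Clock and a Coin.}
One coordinate of the outcome increases steadily, and the others are coin flips. The threat that this clock may stop forces the forecaster to follow it. The forecasts are then spread over $\Omega(k)$ slabs, and each slab collects its own noise.

\subsection{Related Work}

Guarantees for all downstream agents were studied for external regret in \cite{KLST} and for swap regret in \cite{RS,HW,RDKOST}, building on \cite{NRRX}. For a single known agent with bilinear utility in $d$ dimensions, Fishelson et al.\ \cite{FKOLST} obtain swap regret $\tilde O(T^{(d+1)/(d+3)})$. An affine utility needs one more dimension, so in our model their exponent is $(d+2)/(d+4)$. High-dimensional calibration algorithms \cite{Peng,FGMS,FM} also give action-independent guarantees. They depend mildly on $d$ but improve on the trivial bound $T$ only by logarithmic factors.

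Several of our ideas come from earlier work. Reversing the order of play is due to Hart \cite{Hart}, and the balance between rounding and sampling error drives the one-dimensional results of \cite{HW,HSW}. Our cells are a version of Macbeath regions; volume bounds like Lemma~\ref{lem:single} appear in \cite{AAFM}. The proof of the maximal inequality is modeled on the broad--narrow induction on scales of Bourgain and Guth \cite{BG}. Section~\ref{sec:high} combines the hyperplane counting of \cite{RDKOST} with defensive forecasting \cite{VTS,KF}. In the lower bound, freezing the outcome resembles the early stopping of Qiao and Valiant \cite{QV}. Forcing truthful forecasts and then collecting noise in each bucket is the strategy of Collina et al.\ \cite{CLNR} for multicalibration, where contexts do the forcing.

\section{Action-Independent Forecasting In Low Dimensions}\label{sec:low}

\begin{theorem}\label{thm:low}
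For all $d\ge1$ and $\eta>0$ there is a constant $C_{d,\eta}$ with the following property. For every convex body $\cC\subset\R^d$ and every $T$, some forecaster guarantees against every adversary that, with probability at least $1-1/T$,
\[
\sup_k\MDSR(k)\le C_{d,\eta}\,T^{\frac{d+1}{d+3}+\eta}.
\]
\end{theorem}

In this section $T$ is large, and constants in $O(\cdot)$ and $\lesssim$ depend on $d$. We write $X\lessapprox Y$ if $X\le C_{d,\eta}T^\eta Y$ for every $\eta>0$. Set
\[
\eps=T^{-2/(d+3)},\qquad Q=\eps T=\eps^{-(d+1)/2}=T^{(d+1)/(d+3)}.
\]
The goal is regret $\lessapprox Q$.

\subsection{Geometric tools}

\begin{definition}[Cells]
For a finite family $\cM\subset\cG_d$ and $0<\delta\le1$, let
\[
S_\cM(x,\delta)=\{w\in B:\Delta_wF(x)\le\delta\text{ for all }F\in\cM\},\qquad
m_\cM(x,\delta)=\frac{\delta^d}{|S_\cM(x,\delta)|^2}.
\]
For a single function $F$ we write $S_F$ and $m_F$.
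\end{definition}

A cell $S=S_\cM$ is a symmetric convex body containing $(\delta/2)B$. By convexity,
\begin{equation}\label{eq:level}
\theta S(x,\delta)\subseteq S(x,\theta\delta)\subseteq S(x,\delta)\qquad(0<\theta\le1).
\end{equation}
Nearby cells at the same level are comparable:
\begin{equation}\label{eq:near}
y\in x+\tfrac18S(x)\quad\Longrightarrow\quad\tfrac14S(x)\subseteq S(y)\subseteq4S(x).
\end{equation}
To see this, subtract from $F\in\cM$ a supporting affine function at $x$, so that $0\le F\le\delta$ on $x+S(x)$. If $y-x$ and $w$ lie in $\frac12S(x)$, then $\Delta_wF(y)\le2\delta$. Hence $\frac14S(x)\subseteq S(y)$. If $y-x\in\frac18S(x)$, this gives $x-y\in\frac12S(y)$, and the roles of $x$ and $y$ can be exchanged.

For a smooth $F$, the quantity $m_F$ plays the role of the determinant of the Hessian. The next lemma says that it is integrable.

\begin{lemma}\label{lem:single}
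For $F\in\cG_d$ and $0<\delta\le1$, we have $\int_{RB}m_F(x,\delta)\,dx\le C_{d,R}$.
\end{lemma}

The same is almost true for the intersection of the cells of a whole martingale, however long it is.

\begin{theorem}[Maximal inequality]\label{thm:max}
Let $G$ be a random element of $\cG_d$ on a finite probability space, let $\E_t$ be the conditional expectations along any filtration, and let $\cM=\{\E_tG\}_t$. For $\eta>0$ and $0<\delta\le1$,
\[
\E\int_{RB}m_\cM(x,\delta)\,dx\le C_{d,R,\eta}\,\delta^{-\eta}.
\]
\end{theorem}

Both are proved in Appendix~\ref{app}. Labels will come from two finite sets. The first is an $\eps$-net $\cX\subset\cC$ of size $T^{O(1)}$. The second is given by the next lemma.

\begin{lemma}\label{lem:base}
There is a set $\cN\subset(d+1)B$ of $O(Q\ln T)$ points such that, for every symmetric convex $D$ with $\eps^2B\subseteq D\subseteq B$:
\begin{enumerate}
\item[(a)] if $x\in dB$ and $|D|\ge1/Q$, then $x+D$ meets $\cN$;
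\item[(b)] if $x\in(d+2)B$, then $x+D$ contains $O((1+Q|D|)\ln T)$ points of $\cN$.
\end{enumerate}
\end{lemma}
\begin{proof}
By John's theorem and rounding of coefficients, there is a fixed family of $T^{O(1)}$ ellipsoids such that each $x+D$ lies between two members of volume $\Theta(|D|)$. Sample $CQ\ln T$ uniform points of $(d+1)B$, with $C$ large, and apply Chernoff bounds and a union bound over the family.
\end{proof}

Noise at a label is expensive only if $G$ bends sharply near it. Let $\omega_G(v,\rho)=\max_{\|w\|\le\rho}\Delta_wG(v)$. No convex function bends sharply near many points of $\cN$.

\begin{lemma}\label{lem:kinks}
For $G\in\cG_d$, $\eps\le\lambda\le1$ and $0<\rho\le1/4$,
\[
\#\{v\in\cN:\omega_G(v,\rho)>\lambda\}\lesssim\Bigl(\frac{Q\rho^2}{\lambda}+\rho\lambda^{-(d+1)/2}\Bigr)\ln T.
\]
\end{lemma}
\begin{proof}
Let $U=\{x\in(d+2)B:\omega_G(x,4\rho)>\lambda\}$. By convexity, $\omega_G(x,4\rho)\le\sum_i\Delta_{4\sqrt d\rho e_i}G(x)$. For a $1$-Lipschitz convex function of one variable, the second difference with step $h$ has integral at most $2h^2$. Hence $|U|\lesssim\rho^2/\lambda$.

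Write $S=S_G(\cdot,\lambda)$. Suppose $v$ is counted and $x\in v+\frac18S(v)$. Then \eqref{eq:near} gives $x\in U$, $v\in x+S(x)$ and $|S(x)|\lesssim|S(v)|$. So the count is at most a constant times
\[
\int_U\frac{\#(\cN\cap(x+S(x)))}{|S(x)|}\,dx\lesssim\Bigl(Q|U|+\int_U\frac{dx}{|S(x)|}\Bigr)\ln T.
\]
By Cauchy--Schwarz and Lemma~\ref{lem:single}, the last integral is $O((|U|\lambda^{-d})^{1/2})$.
\end{proof}

\subsection{Online rounding}

Call a label \emph{extra} if it is not in $\cN$.

\begin{lemma}\label{lem:round}
There is a deterministic rule that reads $x_1,\dots,x_T\in\cX$ and outputs labels $v_t\in\cN\cup\cX$, with $v_t$ depending only on $x_1,\dots,x_t$, such that on every input:
\begin{enumerate}
\item[(i)] $\sum_t\Delta_{3(v_t-x_t)}G(x_t)\lessapprox Q$ for every $G\in\cG_d$;
\item[(ii)] the number of distinct extra labels is $\lessapprox\eps Q$.
\end{enumerate}
\end{lemma}

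We use the online set cover theorem of Alon et al.\ \cite{AAABN} in the following form. Fix a family of $n_1$ subsets of an $n_2$-point set, and let members of the family arrive one at a time. A deterministic algorithm can select points irrevocably so that each set is hit when it arrives, using $O(\log n_1\log n_2)$ times the least number of points that hit all the sets that arrive.

\begin{proof}
\emph{Step 1: a randomized rule.}
Let $\kappa=1/(6d^{3/2})$ and consider a zero-sum game. One player picks a deterministic online rule. The other picks an input sequence and a function $G\in\cG_d$. The first player pays
\begin{equation}\label{eq:pay}
\sum_t\Delta_{(v_t-x_t)/\kappa}G(x_t)+\frac{\#\{\text{distinct extra labels}\}}{\eps}.
\end{equation}
Only values of $G$ on a bounded set matter, up to an additive constant. So we may restrict $G$ to a finite $\eps$-net at a cost of $O(Q)$, which makes the game finite.

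Fix a mixed strategy of the second player. Let $\E_t$ denote conditioning on $x_1,\dots,x_t$, and let $S_t=S_{\E_tG}(x_t,\eps)$. We respond greedily. If $x_t+\kappa S_t$ contains a point of $\cN$ or an earlier label, output that point. Otherwise \emph{open} $x_t$, that is, output it as a new label. The sum in \eqref{eq:pay} then has expectation at most $\eps T=Q$.

Let $\cM=\{\E_tG\}_t$ and $S=S_\cM(\cdot,\eps)$, so that $S(x_t)\subseteq S_t$. If $x_j$ is opened, then $|S(x_j)|\lesssim1/Q$ by Lemma~\ref{lem:base}(a). The sets $x_j+\frac{\kappa}{17}S(x_j)$ of opened points are pairwise disjoint. Indeed, if those of $x_i$ and $x_j$ met for some $i<j$, then \eqref{eq:near} would give $S(x_i)\subseteq16S(x_j)$. Then $x_i\in x_j+\kappa S_j$, and $x_j$ would not have been opened.

By \eqref{eq:near}, each of these sets contributes $\gtrsim\eps^d/|S(x_j)|\gtrsim\eps^dQ$ to the integral of $m_\cM(\cdot,\eps)$. By Theorem~\ref{thm:max}, the expected number of opened points is $\lessapprox1/(\eps^dQ)=\eps Q$. The minimax theorem now gives a randomized rule for which \eqref{eq:pay} has expectation $\lessapprox Q$ for every input and every $G\in\cG_d$.

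\emph{Step 2: removing the randomness.}
Given $x_1,\dots,x_t$, let $w$ be the random vector $v_t-x_t$ produced by that rule. Let $Z$ be the set of vectors $\E[sw]$, where $s$ ranges over random variables with $|s|\le1$. This is a symmetric convex set with support function $e\mapsto\E|\ip ew|$. In its span, choose a centered ellipsoid with $E\subseteq Z\subseteq\sqrt d\,E$. In coordinates where $E$ is the unit ball,
\[
\E\|w\|\le\sum_i\E|w_i|\le d^{3/2}.
\]
So $E_t=2d^{3/2}E$ contains $w$ with probability at least $1/2$. If $w'\in E_t$, then $3w'\in Z/\kappa$, and Jensen's inequality gives
\[
\Delta_{3w'}G(x_t)\le\E\,\Delta_{w/\kappa}G(x_t)\qquad\text{for every }G\in\cG_d.
\]
Thus any choice of labels $v_t\in x_t+E_t$ satisfies (i).

If $x_t+E_t$ meets $\cN$, use such a point. Otherwise submit $(x_t+E_t)\cap\cX$ to the algorithm of \cite{AAABN}, and use a selected point in it. Each submitted set is cut out of $\cX$ by a quadratic inequality, so by the Sauer--Shelah lemma it belongs to a fixed family of size $T^{O(1)}$.

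On a fixed input, one run of the randomized rule hits any given submitted set with an extra label with probability at least $1/2$. The extra labels of $O(\ln T)$ independent runs therefore hit all submitted sets with probability at least $3/4$. Their expected number is $\lessapprox\eps Q$. So the offline optimum is $\lessapprox\eps Q$, and (ii) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:low}}

\begin{proof}
The forecaster rounds each observed outcome to $\cX$, which changes every swap regret by $O(Q)$. So assume $y_t\in\cX$. Restrict the forecasts to the projections of $\cN\cup\cX$ onto $\cC$. The game whose payoff is the indicator that the claimed bound fails is now finite. By the minimax theorem, it suffices to respond to a known randomized adversary.

Let $\mu_t$ be the mean of $y_t$ given the past, and pick $x_t\in\cX$ within $\eps$ of $\mu_t$. Obtain $v_t$ from Lemma~\ref{lem:round}, and forecast the projection of $v_t$ onto $\cC$. Let $\xi_v$ be the average of $y_t-\mu_t$ over the rounds labeled $v$. Apply Azuma's inequality to the first $n$ uses of $v$, with a union bound over $n$ and $v$. With probability at least $1-1/T$, every label in use satisfies
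\[
2\|\xi_v\|\le\rho_v:=C\sqrt{\ln T/n_v}.
\]

Fix any agent, with value function $G$. The vector $\bar y_v-v$ is within $\eps$ of $\xi_v$ plus the average of $x_t-v$ over the rounds labeled $v$. Lemma~\ref{lem:bins} and convexity in $w$ give
\[
\DSR(u)\le\sum_t\Delta_{2(v_t-x_t)}G(v_t)+2\sum_t\dist(v_t,\cC)+\sum_vn_v\,\omega_G(v,\rho_v)+O(Q).
\]

Convexity gives $G(x-w)+2G(x)\le G(x-3w)+2G(x+w)$, which says that $\Delta_{2w}G(x+w)\le\Delta_{3w}G(x)$. So the first sum is $\lessapprox Q$ by (i). So is the second, by (i) applied to the function $\dist(\cdot,\cC)$, which vanishes at $x_t$.

In the third sum, labels with $\omega_G(v,\rho_v)\le2\eps$ contribute at most $2Q$. Every other label has $\rho_v>\eps$ and contributes at most $2n_v\rho_v=O(\ln T/\rho_v)$. Hence the extra labels contribute $\lessapprox Q$ by (ii). Labels in $\cN$ with $\rho_v>1/8$ contribute $O(\#\cN\cdot\ln T)\lessapprox Q$.

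Split the remaining labels into $O(\ln^2T)$ groups according to the powers of two $\rho,\lambda\ge\eps$ with $\rho/2<\rho_v\le\rho$ and $\lambda<\omega_G(v,\rho_v)\le2\lambda$. By Lemma~\ref{lem:kinks}, each group contributes
\[
\lessapprox\frac{\lambda}{\rho^2}\Bigl(\frac{Q\rho^2}{\lambda}+\rho\lambda^{-(d+1)/2}\Bigr)=Q+\frac{\lambda^{-(d-1)/2}}{\rho}\le2Q.\qedhere
\]
\end{proof}

\section{Optimal Forecasting In High Dimensions}\label{sec:high}

\begin{theorem}\label{thm:high}
For every convex body $\cC\subset\R^d$, $T\ge2$ and $\beta\in(0,1)$, some forecaster guarantees against every adversary that, with probability at least $1-\beta$, for all $k$,
\[
\MDSR(k)=O\Bigl(\sqrt{T\,(dk\ln T+\ln(1/\beta))}\Bigr).
\]
The implied constant is absolute.
\end{theorem}

\subsection{Proof Overview}

The bound is trivial unless $d,k\le T$, so we assume this. Every forecast has the form
\begin{equation}\label{eq:jitter}
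\hat y=(1-1/T)v+\zeta/T,\qquad v\in\cC,\quad\zeta\text{ uniform on }B.
\end{equation}
We first reduce the agents with $k$ actions to $T^{O(dk)}$ representatives. We then choose $v$ by a fixed-point argument that controls all representatives, for all $k$, at once.

\subsection{Bounding the number of types}

\begin{lemma}\label{lem:types}
For each $k\le T$ there are $T^{O(dk)}$ representative agents $u'$, each with an ambiguous set $A(u')\subseteq\cC$, such that:
\begin{enumerate}
\item[(a)] for every $v\in\cC$, the forecast \eqref{eq:jitter} lies in $A(u')$ with probability at most $1/T$;
\item[(b)] every agent $u$ with $k$ actions has a representative $u'$ such that $|u-u'|\le1/T$ on $[k]\times\cC$, and $\BR(u,\cdot)=\BR(u',\cdot)$ outside $A(u')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $u(a,y)=\ip{c_a}{(y,1)}$ with $c_a\in[-1,1]^{d+1}$. Note that $\|(y,1)\|_1\le2d^2$ on $\cC$. Put $h^{ab}=c_a-c_b$ and $N=4d^4T^4$. The \emph{type} of $u$ is the list of signs, in $\{-,0,+\}$, of
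\[
c_{a,i}-\frac jN\qquad\text{and}\qquad h^{ab}_i-\frac jN\,h^{ab}_{i'},
\]
over all $a,b\in[k]$, $i,i'\in[d+1]$ and integers $|j|\le N$. These are $H=T^{O(1)}$ affine functions of $n=k(d+1)$ variables, so they have at most $(2H+1)^n=T^{O(dk)}$ sign patterns. Pick one agent $u'$ of each type that occurs.

If $u$ and $u'$ have the same type, their coefficients differ by at most $1/N$, so $|u-u'|\le1/T$. Let $h$ and $h'$ be their difference vectors for the same pair of actions. The signs with $j\in\{0,\pm N\}$ show that either $h=h'=0$, or both have a largest coordinate at the same index and with the same sign. In the second case the other signs show that $h/\|h\|_\infty$ and $g=h'/\|h'\|_\infty$ differ by at most $1/N$ in each coordinate. So both agents compare the two actions in the same way at $y$, unless
\[
|\ip g{(y,1)}|\le2d^2/N.
\]
Let $A(u')$ be the union of these slabs over all pairs. This proves (b).

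If the first $d$ coordinates of $g$ have Euclidean norm less than $1/(2d)$, then $|g_{d+1}|=1$ and the slab misses $\cC$. Otherwise $\ip g{(\hat y,1)}$ has density at most $d^2T$, since a one-dimensional marginal of $\zeta$ has density at most $d/2$. So $\Pr[\hat y\in A(u')]\le k^2\cdot d^2T\cdot4d^2/N\le1/T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:high}}

\begin{proof}
A \emph{test} $f$ consists of some $k\le T$, a representative $u'$ with $k$ actions, and a map $\phi:[k]\to[k]$. Define
\[
f(\hat y)=\nabla u'(\phi(a),\cdot)-\nabla u'(a,\cdot)\quad\text{for }a=\BR(u',\hat y),\qquad
g_t(f)=\ip{f(\hat y_t)}{y_t-\hat y_t}\in[-2,2].
\]
Since $a$ is optimal at $\hat y_t$, the gain of $u'$ from the swap $\phi$ in round $t$ is at most $g_t(f)$. If there are $n_k$ tests with $k$ actions, give each the prior weight $p_f=1/(Tn_k)$. Set
\[
\Lambda_f=\ln\frac2{p_f\beta}=O\Bigl(dk\ln T+\ln\frac1\beta\Bigr),\qquad
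\eta_f=\min\Bigl\{\frac12,\sqrt{\frac{\Lambda_f}T}\Bigr\},\qquad
c_f=\frac{2\eta_f}T+4\eta_f^2.
\]

In round $t$, let
\[
w_t(f)=p_f\exp\Bigl(\eta_f\sum_{s<t}g_s(f)-tc_f\Bigr),\qquad
\Phi_t(v)=\E_\zeta\sum_f\eta_fw_t(f)\,f\bigl((1-1/T)v+\zeta/T\bigr).
\]
Averaging over $\zeta$ makes $\Phi_t$ continuous. By Brouwer's theorem, the map sending $v$ to the projection of $v+\Phi_t(v)$ onto $\cC$ has a fixed point $v_t$. It satisfies $\ip{\Phi_t(v_t)}{y-v_t}\le0$ for all $y\in\cC$. The forecaster draws $\hat y_t$ from \eqref{eq:jitter} with $v=v_t$.

We have $|\ip{f(\hat y_t)}{\hat y_t-v_t}|\le2/T$, and $e^x\le1+x+x^2$ for $|x|\le1$. So, given the past and $y_t$,
\[
\E\sum_fw_t(f)e^{\eta_fg_t(f)}\le\sum_fw_t(f)(1+c_f)\le\sum_fw_t(f)e^{c_f}.
\]
Hence $\sum_fp_f\exp(\eta_f\sum_{s\le t}g_s(f)-tc_f)$ is a supermartingale starting at $1$. By Markov's inequality, with probability at least $1-\beta/2$ every test satisfies
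\[
\sum_{t}g_t(f)\le2+4\eta_fT+\Lambda_f/\eta_f.
\]
Let $a_f$ count the forecasts in the ambiguous set of $f$. Lemma~\ref{lem:types}(a) gives $\E e^{a_f}\le e^2$. So with probability at least $1-\beta/2$, every test has $a_f\le\Lambda_f+2$.

Now take any agent $u$ and swap $\phi$, and let $f$ be the corresponding test. By Lemma~\ref{lem:types}(b), the gain of $u$ from $\phi$ is at most $\sum_tg_t(f)+2+2a_f$. If $\Lambda_f\le T/4$, this is $O(\sqrt{T\Lambda_f})$. Otherwise the trivial bound $T$ is $O(\sqrt{T\Lambda_f})$.
\end{proof}

\section{Lower Bounds on Downstream Swap Regret}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $d,k\ge2$ and $T\ge32$. For every forecaster on a convex body $\cC\subset\R^d$ there is an oblivious adversary with
\[
\E\,\MDSR(k)=\Omega\bigl(\min\{\sqrt{kT},\,T^{3/5}\}\bigr).
\]
If $\cC$ is a simplex and $T\ge(dk)^9$, there is one with $\E\,\MDSR(k)=\Omega(\sqrt{dkT})$. The implied constants are absolute.
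\end{theorem}

We use an affine map $y\mapsto(x,z)\in\R\times\R^q$ whose image contains $[0,1]\times\{\pm e_1,\dots,\pm e_q\}$ and is contained in $\{|x|\le3,\ \|z\|_1\le3\}$. For $q=1$ every body has such a map: project to the plane and apply John's theorem. For the simplex with coordinates $y_0,\dots,y_d$ and $d\ge3$, we can take $q=\lfloor(d-1)/2\rfloor$, $x=2y_1$ and $z_j=2(y_{2j}-y_{2j+1})$.

Write $(\hat x_t,\hat z_t)$ for the image of the forecast. The \emph{sweep} is the adversary with $x_t=t/T$ and with $z_t$ independent and uniform on $\{\pm e_1,\dots,\pm e_q\}$. The utilities below are bounded by absolute constants, and rescaling them to $[0,1]$ changes only constants.

\begin{lemma}\label{lem:track}
Suppose a forecaster has $\E\,\MDSR(k)\le\Gamma\le T/k^2$ against every oblivious adversary. Then against the sweep,
\[
\E\sum_t|\hat x_t-x_t|=O(T/k),\qquad\E\sum_t\|\hat z_t\|_1^2=O(q^2\Gamma).
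\]
\end{lemma}
\begin{proof}
For $\theta\in[0,3]$, consider the agent with two actions of utilities $0$ and $x-\theta$. Modify the sweep so that the clock stops at $\theta$, that is, $x_t=\min\{t/T,\theta\}$. Swapping the second action to the first gains $\sum_t\one[\hat x_t>\theta](\theta-x_t)$. Only rounds with $t/T<\theta$ contribute, and in those rounds the forecasts have the same law as under the sweep. So under the sweep,
\[
\E\sum_t\one[x_t<\theta<\hat x_t]\,(\theta-x_t)=O(\Gamma).
\]
Integrating over $\theta$ gives $\E\sum_t(\hat x_t-x_t)_+^2=O(\Gamma)$. By Cauchy--Schwarz, $\E\sum_t(\hat x_t-x_t)_+=O(T/k)$.

The first claim is trivial for $k=2$, so let $k\ge3$. Put $h=6/(k-2)$ and $p_j=-3+jh$ for $0\le j<k$. The agent with utilities $2p_jx-p_j^2$ picks the $p_j$ nearest to $\hat x_t$, which is never the last one. Swapping each $j$ to $j+1$ gains
\[
2h(x_t-p_j-h/2)\ge2h(x_t-\hat x_t-h)
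\]
in round $t$. So $\E\sum_t(x_t-\hat x_t)\le hT+O(\Gamma/h)=O(T/k)$. Together with the previous bound, this proves the first claim.

Finally, the agent with utilities $0$ and $\pm z_j-\theta$ has expected swap regret at least $\theta\,\E\,\#\{t:\pm\hat z_{t,j}>\theta\}$. Integrating over $\theta\in[0,3]$ gives $\E\sum_t\hat z_{t,j}^2=O(\Gamma)$ for each $j$, and Cauchy--Schwarz gives the second claim.
\end{proof}

The factor $\sqrt d$ comes from a martingale form of Sudakov's minoration.

\begin{lemma}\label{lem:sudakov}
Let $n\ge q$. For each $s\in\{\pm1\}^q$ let $M_s=\sum_{t\le n}\sigma_t(s)\ip s{z_t}$, where the signs $\sigma_t(s)\in\{\pm1\}$ are chosen before $z_t$ is drawn. Then $\E\max_s(M_s)_+=\Omega(\sqrt{qn})$.
\end{lemma}
\begin{proof}
Each $M_s$ is a simple random walk, which settles the case of bounded $q$. For large $q$, Hoeffding's inequality and a greedy choice give a set $K\subset\{\pm1\}^q$ with $\#K\ge2e^{q/16}$ and $|\ip s{s'}|\le q/2$ for distinct members. Let $\eta=\sqrt{q/n}\le1$. Writing $M_{s,t}$ for the partial sums, define
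\[
\Psi_t=\frac1\eta\ln\Bigl(\frac1{\#K}\sum_{s\in K}e^{\eta M_{s,t}}\Bigr),\qquad
p_t(s)=\frac{e^{\eta(M_{s,t}-\Psi_t)}}{\#K}.
\]
Let $\tau$ be the first time that some $p_t(s)$ exceeds $1/2$, capped at $n$.

Let $X_s=M_{s,t+1}-M_{s,t}$. For $|y|\le2$ we have $e^y\ge1+y+y^2/4$, and for $0\le y\le1$ we have $\ln(1+y)\ge y/2$. Therefore
\[
\Psi_{t+1}-\Psi_t\ge\sum_sp_t(s)X_s+\frac\eta8\operatorname{Var}_{s\sim p_t}(X_s).
\]
Given the past, the first term has mean zero, and $\E X_sX_{s'}\le1/2$ for $s\ne s'$. So for $t<\tau$ the variance has mean at least $\frac12(1-\sum_sp_t(s)^2)\ge\frac14$. Hence $\E\Psi_\tau\ge\eta\,\E\tau/32$.

Also $\max_sM_{s,\tau}\ge\Psi_\tau+\one[\tau<n]\,q/(16\eta)$. The maximum is a submartingale, so
\[
\E\max_sM_s\ge\frac{\eta n}{32}\Pr[\tau=n]+\frac q{16\eta}\Pr[\tau<n]\ge\frac{\sqrt{qn}}{32}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
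We prove the bound $\Omega(\sqrt{qkT})$ when either $q=1$ and $T\ge k^5$, or $T\ge q^5k^9$. This implies both claims; for $k>T^{1/5}$ we use monotonicity in $k$. We may assume that the forecaster has $\E\,\MDSR(k)\le\Gamma=\sqrt{qkT}$ against all oblivious adversaries. Then $\Gamma\le T/k^2$, so Lemma~\ref{lem:track} applies. Run the sweep.

Let $\gamma$ be a small absolute constant, $\ell=\max\{1,\lfloor\gamma^2k\rfloor\}$ and $p_i=(i-\frac12)/\ell$. For sign vectors $s_1,\dots,s_\ell\in\{\pm1\}^q$, consider the agent with the $2\ell\le k$ actions $(i,\sigma)\in[\ell]\times\{\pm1\}$ and utilities
\[
2p_ix-p_i^2+\sigma\ip{s_i}z.
\]
Let $\sigma_t(s)$ be the sign of $\ip s{\hat z_t}$, with ties going to $+1$, and order the actions accordingly. Let $I_i$ be the set of rounds with $(i-1)/\ell<x_t\le i/\ell$.

If $\ell=1$, call every round good. Otherwise call $t\in I_i$ \emph{good} if
\begin{itemize}
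\item $x_t$ is at distance at least $2\gamma/\ell$ from both $(i-1)/\ell$ and $i/\ell$;
\item $|\hat x_t-x_t|\le\gamma/\ell$; and
\item either $q=1$ or $\|\hat z_t\|_1\le\gamma/\ell^2$.
\end{itemize}
In a good round the first two terms of the utility favor $i$ over any other index by at least $2\gamma/\ell^2$. The term $|\ip{s_{i'}}{\hat z_t}|$ either does not depend on $i'$ or is at most $\gamma/\ell^2$. So every one of these agents plays $(i,\sigma_t(s_i))$.

Let $n_{\rm bad}$ be the number of other rounds. If $\ell>1$, Lemma~\ref{lem:track} and Markov's inequality give
\[
\E\,n_{\rm bad}=O\Bigl(\gamma T+\ell+\frac{\ell T}{\gamma k}+\one[q>1]\,\frac{q^2\Gamma\ell^4}{\gamma^2}\Bigr)=O(\gamma T).
\]

For $\theta\in\{0,1\}^\ell$, consider the swap that flips $\sigma$ exactly when $\theta_i=1$. Its gain is
\[
2\sum_i\theta_iM_{i,s_i}-2D_{s,\theta},\qquad\text{where }M_{i,s}=-\sum_{t\in I_i}\sigma_t(s)\ip s{z_t}.
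\]
Here $D_{s,\theta}$ is a martingale whose increments vanish in good rounds and are at most $2$ in absolute value otherwise. Whether a round is good is decided before $z_t$ is drawn, so $\E\exp(\lambda D_{s,\theta}-2\lambda^2n_{\rm bad})\le1$ for all $\lambda>0$. There are $2^{(q+1)\ell}$ pairs $(s,\theta)$. Jensen's inequality gives
\[
\E\max_{s,\theta}D_{s,\theta}\le\inf_{\lambda>0}\Bigl(\frac{(q+1)\ell}\lambda+2\lambda\,\E\,n_{\rm bad}\Bigr)=O\bigl(\sqrt{\gamma q\ell T}\bigr).
\]
Each $I_i$ has at least $\lfloor T/\ell\rfloor\ge q$ rounds. By Lemma~\ref{lem:sudakov},
\[
\E\max_{s,\theta}\sum_i\theta_iM_{i,s_i}=\sum_i\E\max_s(M_{i,s})_+=\Omega\bigl(\sqrt{q\ell T}\bigr).
\]
The constants in the last two bounds do not depend on $\gamma$. For small $\gamma$ we get $\E\,\MDSR(k)=\Omega(\sqrt{q\ell T})=\Omega(\sqrt{qkT})$.
\end{proof}

\section{Discussion and Conclusion}

For long horizons, the worst-case cost of serving all agents with $k$ actions is $\tilde\Theta(\sqrt{dkT})$, and the forecaster need not know $k$. In the plane this cost stops growing at $k=T^{1/5}$, where it reaches $T^{3/5}$.

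Three questions remain. First, for $d\ge3$ we have only placed the action-independent exponent between $3/5$ and $(d+1)/(d+3)$, and we do not know whether it tends to $1$ with $d$. By the reduction in \cite{RDKOST}, this is equivalent to the same question for calibration error. Second, our two upper bounds use different forecasters, and we do not know whether one forecaster attains their minimum for all $k$. Third, it is open whether either bound can be attained in polynomial time for general fixed $d$.

\begin{thebibliography}{99}\small
\bibitem{AAABN} N. Alon, B. Awerbuch, Y. Azar, N. Buchbinder, J. Naor. The online set cover problem. \emph{SIAM J. Comput.}, 2009.
\bibitem{AAFM} R. Arya, S. Arya, G. da Fonseca, D. Mount. Optimal bound on the combinatorial complexity of approximating polytopes. \emph{SODA}, 2020.
\bibitem{BM} A. Blum, Y. Mansour. From external to internal regret. \emph{JMLR}, 2007.
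\bibitem{BG} J. Bourgain, L. Guth. Bounds on oscillatory integral operators based on multilinear estimates. \emph{GAFA}, 2011.
\bibitem{CLNR} N. Collina, J. Lu, G. Noarov, A. Roth. Optimal lower bounds for online multicalibration. arXiv:2601.05245.
\bibitem{FGMS} M. Fishelson, N. Golowich, M. Mohri, J. Schneider. High-dimensional calibration from swap regret. arXiv:2505.21460.
\bibitem{FKOLST} M. Fishelson, R. Kleinberg, P. Okoroafor, R. Paes Leme, J. Schneider, Y. Teng. Full swap regret and discretized calibration. arXiv:2502.09332.
\bibitem{FM} M. Fishelson, M. Mohri. High-dimensional online calibration from harmonic weights. arXiv:2610.07740.
\bibitem{FV} D. Foster, R. Vohra. Asymptotic calibration. \emph{Biometrika}, 1998.
\bibitem{Hart} S. Hart. Calibrated forecasts: the minimax proof. 2025.
\bibitem{HSW} L. Hu, J. Schneider, Y. Wu. Near-optimal swap regret minimization for convex losses. arXiv:2602.08862.
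\bibitem{HW} L. Hu, Y. Wu. Calibration error for decision making. arXiv:2404.13503.
\bibitem{KF} S. Kakade, D. Foster. Deterministic calibration and Nash equilibrium. \emph{JCSS}, 2008.
\bibitem{KLST} R. Kleinberg, R. Paes Leme, J. Schneider, Y. Teng. U-calibration: forecasting for an unknown agent. \emph{COLT}, 2023.
\bibitem{NRRX} G. Noarov, R. Ramalingam, A. Roth, S. Xie. High-dimensional prediction for sequential decision making. \emph{ICML}, 2025.
\bibitem{Peng} B. Peng. High dimensional online calibration in polynomial time. \emph{FOCS}, 2025.
\bibitem{QV} M. Qiao, G. Valiant. Stronger calibration lower bounds via sidestepping. \emph{STOC}, 2021.
\bibitem{RDKOST} J. Rivkin, R. N. Deo-Campo Vuong, R. Kleinberg, C. Onyeze, E. Sinanaj, \'E. Tardos. Improved multi-dimensional forecasting for swap regret. arXiv:2606.29533.
\bibitem{Rock} R. T. Rockafellar. \emph{Convex Analysis}. Princeton, 1970.
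\bibitem{RS} A. Roth, M. Shi. Forecasting for swap regret for all downstream agents. arXiv:2402.08753.
\bibitem{VTS} V. Vovk, A. Takemura, G. Shafer. Defensive forecasting. \emph{AISTATS}, 2005.
\end{thebibliography}

\appendix
\section{Appendix}\label{app}

Constants in this appendix may depend on $d$ and on the radius $R$.

\subsection{Cells of a single function}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
Let $\hat F=F+\delta\|\cdot\|^2$. For $x\in RB$, the symmetric convex body $K=\{w:\Delta_w\hat F(x)\le\delta\}$ is contained in $S_F(x,\delta)$. Consider the approximate subdifferential
\[
P(x)=\{p:\hat F(x')\ge\hat F(x)+\ip p{x'-x}-\delta\text{ for all }x'\}.
\]
It is convex and compact, and lies in a fixed ball of radius $O(1)$. By \cite[\S23]{Rock}, its support function is
\[
h(w)=\inf_{s>0}\frac{\hat F(x+sw)-\hat F(x)+\delta}s.
\]

Let $w\in\partial K$. The width $h(w)+h(-w)$ does not change if we subtract a supporting affine function at $x$. After doing so, $h\ge0$, and we may assume $\hat F(x+w)\ge\delta/2$. Treating $s\le1$ and $s\ge1$ separately gives $h(w)\ge\delta/2$. Hence $P(x)-P(x)\supseteq\frac\delta2K^\circ$, where $K^\circ$ is the polar body. By John's theorem, $P(x)\supseteq p_0+\frac\delta{4d}K^\circ$ for some $p_0$.

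Let $X(p)=\{x':p\in P(x')\}$. This is the set where $\hat F-\ip p\cdot$ is within $\delta$ of its minimum, so it has positive finite volume. Take $p\in p_0+\frac\delta{8d}K^\circ$ and $x'\in X(p)$. Adding the two defining inequalities gives $\ip{p'-p}{x'-x}\le2\delta$ for all $p'\in P(x)$. Therefore $x'-x\in16dK$, and $|X(p)|\lesssim|K|$.

John's theorem also gives $|K^\circ||K|\gtrsim1$. So
\[
m_F(x,\delta)\le\frac{\delta^d}{|K|^2}\lesssim\int_{P(x)}\frac{dp}{|X(p)|}.
\]
Integrate over $x\in RB$ and exchange the integrals. Each $p$ in the fixed ball contributes at most $1$.
\end{proof}

\subsection{Sums of maximal functions}

We use stochastic domination notation from random matrix theory. Write $X\prec Y$ if, for all $\eta,a>0$, we have $\Pr[X>\delta^{-\eta}Y]\le\delta^a$ for all sufficiently small $\delta$. The threshold for $\delta$ must not depend on the probability space, the filtration or $G$.

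This relation is preserved by finitely many sums and products, and by union bounds over $\delta^{-O(1)}$ events. It can also be integrated. Suppose $X(y)\prec Y(y)$ uniformly over $y$ in a space of measure $\delta^{-O(1)}$. By Fubini's theorem and Markov's inequality, for any $a$, with probability at least $1-\delta^a$ the exceptional $y$ have measure at most $\delta^a$. All our integrands are at most $\delta^{-O(1)}$, so those $y$ add at most $1$ to any integral.

\begin{lemma}\label{lem:doob}
Let $\nu$ be a measure of total mass at most $\delta^{-O(1)}$. Let $Z$ be a random function with $0\le Z\le\delta^{-O(1)}$ and $\int Z\,d\nu\le1$ always. Then $\int\max_t\E_tZ\,d\nu\prec1$.
\end{lemma}
\begin{proof}
For $\lambda>0$ let $N_t=\lambda\,\nu\{\max_{s\le t}\E_sZ>\lambda\}$, with final value $N_\infty$. This process is nondecreasing. Its initial value and each of its increments are at most $\int\E_tZ\,d\nu\le1$. Doob's maximal inequality gives $\E_t[N_\infty-N_t]\le1$.

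So from any stopping time, the process grows by more than $2$ with conditional probability at most $1/2$. It follows that $\Pr[N_\infty>1+3j]\le2^{-j}$. Sum over the $O(\ln(1/\delta))$ dyadic values of $\lambda$ between the reciprocal of the total mass and the upper bound on $Z$.
\end{proof}

\subsection{Proof of the maximal inequality}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Write $S^*=S_\cM$ and $m^*=m_\cM$. Since $m^*(x,\delta)\lesssim\delta^{-d}$, it suffices to prove
\begin{equation}\label{eq:goal}
\int_{RB}m^*(x,\delta)\,dx\prec1.
\end{equation}
Say that $G$ has \emph{rank at most $r$} if $G=G\circ\pi_V$, where $\pi_V$ is the orthogonal projection onto some $r$-dimensional subspace $V=V_G$. Let $\mathsf P(d,r)$ be the statement that \eqref{eq:goal} holds, for every $R$, whenever all realizations of $G$ have rank at most $r$. The subspace may be random. We want $\mathsf P(d,d)$.

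The statement $\mathsf P(d,0)$ is trivial. For $1\le r\le d$ we deduce $\mathsf P(d,r)$ from $\mathsf P(d,r-1)$ and $\mathsf P(d-r,d-r)$, which completes an induction on $d$ and then on $r$.

We may assume that $V_G$ lies in a fixed set $\cV$ of $\delta^{-O(1)}$ subspaces. Indeed, replacing $G$ by $G\circ\pi_{V'}$, with $\|\pi_{V'}-\pi_{V_G}\|\le\delta^2$, changes the relevant second differences by $O(\delta^2)$. This changes the cells in \eqref{eq:goal} by at most a factor of $2$.

Fix an integer $J$, on which constants and thresholds may now depend. Let $b=\delta^{-1/J}$ and
\[
I_j=\int_{(R+J-j)B}m^*(x,b^{-j})\,dx\qquad(0\le j\le J).
\]
Clearly $I_0\lesssim1$. We will show that
\begin{equation}\label{eq:step}
I_{j+1}\prec I_j+b^{4d}.
\end{equation}
Then $I_J\prec\delta^{-4d/J}$, and \eqref{eq:goal} follows because $J$ is arbitrary. Fix $j<J$, and write $\lambda=b^{-j}$, $\lambda'=\lambda/b$ and $S(y)=S^*(y,\lambda)$. The variable $y$ ranges over $(R+J-j)B$.

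\medskip\noindent\emph{Step 1: localizing.}
A \emph{frame} is an invertible matrix $A$ with entries in $\delta^2\mathbb Z$ and $8\sqrt d\,AB\subseteq B$. There are $\delta^{-O(1)}$ frames. Since $S(y)\supseteq(\delta/2)B$, John's theorem and rounding give, for every $y$, a frame $A_y$ with
\begin{equation}\label{eq:fit}
8\sqrt d\,A_yB\subseteq S(y)\subseteq32d\,A_yB.
\end{equation}
Take the first such frame in a fixed order. The frame $A_y$ is random. Below, conditional expectations are always computed for a fixed pair $(y,A)$, and $A=A_y$ is substituted afterwards.

If $y\in x+S(x)/(128d)$, then \eqref{eq:near} gives $x\in y+A_yB$ and $|S(x)|\gtrsim|\det A_y|$. Averaging over such $y$ and exchanging integrals,
\begin{equation}\label{eq:local}
I_{j+1}\lesssim\int L(y)\,dy,\qquad\text{where }L(y)=\int_Bm^*(y+A_yz,\lambda')\,dz.
\end{equation}
By \eqref{eq:level} and \eqref{eq:near}, $S^*(y+A_yz,\lambda')\supseteq S(y)/(4b)$ for $z\in B$. This gives the crude bound
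\begin{equation}\label{eq:crude}
L(y)\lesssim b^d\,m^*(y,\lambda).
\end{equation}

\medskip\noindent\emph{Step 2: classifying the realizations.}
For a fixed pair $(y,A)$, define the random variable
\[
g=\sum_{i=1}^d\Delta_{8\sqrt dAe_i}G(y)\in[0,2d].
\]
When $A=A_y$, \eqref{eq:fit} gives $\E_tg\le d\lambda$ for all $t$. With $V=V_G$, call a realization of $G$
\begin{itemize}
\item \emph{small} if $g<\lambda'$;
\item \emph{flat} if it is not small and some $w\in V\setminus b\,\pi_V(AB)$ has $\Delta_wG(y)\le g$;
\item \emph{round} otherwise.
\end{itemize}
Let $Y$ be the set of $y$ such that, for $A=A_y$, some $t$ has $\E_t[g\one_{\rm round}]>\lambda'$. Outside $Y$ we will lower the rank, and on $Y$ we will lower the dimension.

\medskip\noindent\emph{Step 3: points outside $Y$.}
Fix $(y,A)$. Let $f(z)$ be $G(y+Az)$ minus a supporting affine function at $z=0$. The ball $8B$ lies in the convex hull of the points $\pm8\sqrt d\,e_i$. So $0\le f\le g$ on $8B$, and $f$ is $g$-Lipschitz on $4B$. Also, $f$ is invariant under translation by $N=A^{-1}V^\perp$.

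Suppose $G$ is flat, with witness $w$. Then $A^{-1}w$ is at distance more than $b$ from $N$. So some unit vector $e\perp N$ has $f(\pm be)\le g$. For $z\in2B$, $|s|\le2$ and $\theta=|s|/b\le1/2$, convexity gives
\[
f(z+se)\le(1-\theta)f\Bigl(\frac z{1-\theta}\Bigr)+\theta g\le f(z)+O(g/b).
\]
Let $U=(N+\R e)^\perp$, which has dimension $r-1$. It follows that $|f-f\circ\pi_U|=O(g/b)$ on $2B$. Extend $f/g$ from $U\cap2B$ to a convex $1$-Lipschitz function on $U$, and let $H$ be its composition with $\pi_U$. If $G$ is not flat, let $H=0$. In both cases $H\in\cG_d$ has rank at most $r-1$.

Put $W=g\one_{\rm flat}/\lambda$. For all $z,w\in B$ and all three kinds of realization,
\begin{equation}\label{eq:approx}
\Delta_{Aw}G(y+Az)\le\lambda W\Delta_wH(z)+O(g/b)+2\lambda'+2g\one_{\rm round}.
\end{equation}

To absorb the weight $W$, tilt the probability measure by a density proportional to $1+W$. Let $\E'_t$ be the tilted conditional expectations, and let $H'=WH/(1+W)$. Then $H'\in\cG_d$ has rank at most $r-1$, and
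\[
\E_t[WH]=(1+\E_tW)\,\E'_tH'.
\]
Let $S'$ and $m'$ be the cells and density of the family $\{\E'_tH'\}_t$. By $\mathsf P(d,r-1)$ at level $1/b=\delta^{1/J}$,
\begin{equation}\label{eq:flat}
\int_Bm'(z,1/b)\,dz\prec1
\end{equation}
under the tilted measure. The original measure is at most $1+2d/\delta$ times the tilted one, so \eqref{eq:flat} holds under it too. By a union bound, it holds for all frames at once.

Now let $A=A_y$ and $y\notin Y$. Then $\E_tW\le d$ for all $t$. For $z\in B$ and $w\in S'(z,1/b)$, applying $\E_t$ to \eqref{eq:approx} gives $\Delta_{Aw}\E_tG(y+Az)=O(\lambda')$ for all $t$. So $S^*(y+Az,\lambda')\supseteq cAS'(z,1/b)$ for a constant $c>0$. Hence
\[
m^*(y+Az,\lambda')\lesssim\frac{\lambda^d}{(\det A)^2}\,m'(z,1/b)\lesssim m^*(y,\lambda)\,m'(z,1/b).
\]
Integrating over $z$ and then over $y$ yields
\begin{equation}\label{eq:outside}
\int_{y\notin Y}L(y)\,dy\prec I_j+1.
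\end{equation}

\medskip\noindent\emph{Step 4: points of $Y$.}
For $V\in\cV$ and $z\in V\cap(R+J)B$, let
\[
Z(V,z)=\one[V_G=V]\sum_\mu m_{G|_V}(z,\mu),\qquad Z^*(V,z)=\max_t\E_tZ(V,z).
\]
Here $\mu$ ranges over the powers of two in $[\delta/2,1]$, and $m_{G|_V}$ is computed in dimension $r$. Lemma~\ref{lem:single} gives $\sum_V\int Z(V,z)\,dz\lesssim\ln(1/\delta)$ for every realization. By Lemma~\ref{lem:doob},
\begin{equation}\label{eq:Z}
\sum_V\int Z^*(V,z)\,dz\prec1.
\end{equation}

Suppose $G$ is round for $(y,A)$, with $V=V_G$. Then $g\ge\lambda'\ge\delta$. Let $\mu$ be the largest power of two that is at most $\min\{g,1\}$. Roundness gives $S_{G|_V}(\pi_Vy,\mu)\subseteq b\,\pi_V(AB)$. So for every realization,
\[
\sum_V|\pi_V(AB)|^2\,Z(V,\pi_Vy)\gtrsim b^{-2r}g^r\one_{\rm round}\ge b^{-2r}(\lambda')^{r-1}g\one_{\rm round}.
\]
For $y\in Y$ and $A=A_y$, apply $\E_t$ at a time that witnesses $y\in Y$. This gives
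\[
\lambda^r\lesssim b^{3r}\sum_V|\pi_V(AB)|^2\,Z^*(V,\pi_Vy).
\]
The volume of the ellipsoid $AB$ is a constant multiple of $|\pi_V(AB)|\cdot|AB\cap V^\perp|$. Together with \eqref{eq:fit}, this shows that for $y\in Y$,
\[
m^*(y,\lambda)\lesssim b^{3r}\sum_VZ^*(V,\pi_Vy)\,\frac{\lambda^{d-r}}{|S(y)\cap V^\perp|^2}.
\]

The last fraction is the density $m^*$ at level $\lambda$ for the restriction of $G$ to the fiber $y+V^\perp$, which has dimension $d-r$. By $\mathsf P(d-r,d-r)$, its integral over the part of the fiber in $(R+J)B$ is $\prec1$, uniformly over fibers. (This is trivial if $r=d$ or $j=0$.) Integrate first along the fibers and then use \eqref{eq:Z}. We obtain $\int_Ym^*(y,\lambda)\,dy\prec b^{3r}$, and so \eqref{eq:crude} gives
\[
\int_YL(y)\,dy\prec b^{4d}.
\]
Combined with \eqref{eq:local} and \eqref{eq:outside}, this proves \eqref{eq:step}.
\end{proof}

\end{document}
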